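\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}

\title{Percolation of Random Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coloring the vertices of the standard triangulation of $\R^d$ independently with $k$ colors produces a random submanifold of codimension $k-1$, along which all the colors meet. We show that whenever this manifold has dimension at least two, it has an unbounded component for an open set of color probabilities. If $k$ is a prime power, this set contains the uniform distribution. The same proof gives an unbounded component in the zero set of every symmetric random field $\R^d\to\R^c$ that is a finite-range function of independent variables, provided that $d\ge c+2$. On the torus, we establish supercritical phases of homological percolation in every codimension and every homological degree, addressing a question of Even-Zohar and Hass (2022). The proofs use no correlation inequalities. They combine a Borsuk--Ulam argument with a sharp threshold and with local surgery.
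\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The first question about a random submanifold of Euclidean space is whether it has an unbounded component. For a hypersurface, this reduces to the percolation of the two regions that it separates, and these are monotone events. A submanifold of higher codimension separates nothing. Its connectivity is not a monotone function of the underlying randomness, and most of the tools of percolation theory do not apply to it directly.

\medskip

A natural setting for this question is the coloring model of Even-Zohar and Hass~\cite{EH}. The vertices of a triangulation of $\R^d$, or of the torus $T^d_n$, are colored independently with $k$ colors, according to a probability vector $p=(p_1,\dots,p_k)$. Every point receives the colors of its nearest vertices. The points that have $m$ specified colors form a submanifold of dimension $d-m+1$, called an \emph{$m$-color class}. The \emph{all-color class}, with $m=k$, has no boundary.

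The case $d=k=3$ comes from physics, where it models cosmic strings and other vortex lines~\cite{VV,NC}. Sheffield and Yadin~\cite{SY} proved by a topological argument that, for some $p$, a box of side $n$ meets a 3-color curve of diameter $n$ with probability bounded away from zero. They asked whether infinite curves occur, and what can be shown in higher dimensions.

On the torus one can also ask for large cycles of any dimension, following Bobrowski and Skraba~\cite{BS1,BS2}. Let $A_i$ be the event that the color class carries a nonzero element of $H_i(T^d_n)$, and $E_i$ the event that it carries every element. Even-Zohar and Hass~\cite[\S6.2]{EH} asked, for all $m,k,d,i$, which vectors $p$ have $P(A_i)\to0$, and which, if any, have $P(E_i)\to1$. For $m=1$ these events are monotone. Duncan, Kahle and Schweinhart~\cite{DKS} proved that they have a sharp threshold, located at $\tfrac12$ when $d=2i$. See~\cite{SS,KBS} for recent work on related monotone models.

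There is a parallel theory for zero sets of random fields. Duminil-Copin, Rivera, Rodriguez and Vanneuville~\cite{DRRV} showed that a class of positively correlated Gaussian fields have an unbounded nodal hypersurface when $d\ge3$. Their proof uses planar crossings and the FKG inequality. We know of no earlier result that gives an unbounded component in codimension two or more, for independent colorings or for such fields.

\medskip

In this paper we prove that random submanifolds percolate in every codimension, as soon as their dimension is at least two. We recall the model in Section~\ref{classes}. In Section~\ref{families} we prove a topological statement about families of colorings, on which all of our results rest. We apply it to $\R^d$ in Section~\ref{unbounded}.

\smallskip\noindent
\textbf{Theorem~\ref{colors}} (in part)\textbf{.}
\textit{For all $2\le k<d$, there is a nonempty open set of probability vectors for which the all-color class in $\R^d$ almost surely has an unbounded component. If $k$ is a prime power, this set contains $(\tfrac1k,\dots,\tfrac1k)$.}
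\smallskip

For example, three equally likely colors in $\R^4$ meet along an unbounded surface. The hypothesis $k<d$ cannot be dropped for $k=2$, since the interfaces of site percolation on the triangular lattice are bounded. The existence of a percolating phase is thus decided for all $k$ and $d$ except for curves, $k=d\ge3$. We do not settle that case. The proof applies well beyond colorings.

\smallskip\noindent
\textbf{Theorem~\ref{fields}} (in part)\textbf{.}
\textit{If $d\ge c+2$, then the zero set of every symmetric field $\R^d\to\R^c$ of finite range almost surely has an unbounded component.}
\smallskip

The terms are explained in Definition~\ref{field}. They cover all Gaussian moving averages with a smooth compactly supported kernel, with no assumption of positivity or isotropy.

In Section~\ref{filling} we show that small cycles of a color class can be filled by coloring a bounded region in one additional dimension. In Section~\ref{homological} we use this to find explicit supercritical regions on the torus. For uniform colorings the result reads as follows.

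\smallskip\noindent
\textbf{Theorem~\ref{torus}} (uniform case)\textbf{.}
\textit{Consider the all-color class in a uniform $k$-coloring of $T^d_n$. If $k$ is a power of a prime $\ell$ and $d>ki$, then $P(A_i)\to1$ over $\F_\ell$, and also $P(E_i)\to1$ if $\ell$ is odd or $i=1$. For every $k\ge2$, if $d>(2k-1)i$ then $P(E_i)\to1$ over~$\Q$. The convergence is at least exponentially fast in $n$.}
\smallskip

Here is the idea. From a single random coloring of the torus we build a $(k-1)$-parameter family of colorings, each with the original distribution. A cup product computation shows that the all-color class of some member of the family wraps around the torus. This uses only $k$ directions. With one more direction, the conclusion survives the removal of a positive density of small random holes. But if the color class did not percolate, then these holes would make it strictly subcritical, and all members of the family would have small components at the same time.

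\section{Color Classes}
\label{classes}

We use the \emph{braid triangulation} of $\R^d$, as in~\cite{EH}. Its simplices are the chains $v_0<\dots<v_j$ in the coordinatewise order of $\Z^d$ such that $v_j\le v_0+\one$, where $\one=(1,\dots,1)$. It is cut out by the hyperplanes $y_a-y_b\in\Z$ for $0\le a<b\le d$, with $y_0=0$. Hence dilation by a positive integer takes simplices to subcomplexes. The vertices of the smallest simplex that contains $y$ are the points $\lfloor y+u\one\rfloor$ for $0\le u<1$. The triangulation descends to $T^d_n=\R^d/n\Z^d$.

Distances are measured in the maximum norm, and $\Lambda_n=[-n,n]^d$. Under the identification $\R^d=\R^{d+1}/\R\one$, the symmetric group $S_{d+1}$ acts simplicially on $\R^d$ and on~$T^d_n$. It changes distances by a factor of at most two. Homology and cohomology are taken over a field $\F$.

\begin{definition}
\label{class}
Let $\omega$ be a coloring of the vertices by $\{1,\dots,k\}$, and let $m\le k$. A~simplex is \emph{full} if each of the colors $1,\dots,m$ appears on its vertices. The \emph{$m$-color class} $N$ is the subcomplex of the barycentric subdivision spanned by the barycenters of the full simplices.
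\end{definition}

This agrees with the description in the introduction, and $N$ is a combinatorial submanifold~\cite[\S2]{EH}. Let $U=U(\omega)$ be the union of the interiors of the full simplices. This is an open set, and it deformation retracts to $N$ with every point staying in its simplex. We may therefore work with $U$ instead of $N$. We will repeatedly use the following comparison.
\begin{equation}
\label{compare}
\parbox{0.85\textwidth}{Let $\omega'$ be a coloring with at least $m$ colors. Suppose that every vertex with a color $j\le m$ in $\omega'$ has the same color in $\omega$. Then a simplex that has all the colors of $\omega'$ is full for $\omega$.}
\end{equation}

The all-color class can be viewed as a zero set. Let $m=k$, and let $V\subset\R^k$ be the space of vectors with sum zero, of dimension $c=k-1$. Let $\Delta\subset V$ be the simplex with vertices $e_j-\tfrac1k\one$. Sending each vertex of color $j$ to the $j$th vertex of $\Delta$ defines a simplicial map $f_\omega:\R^d\to\Delta$. Its zero set $Z$ is contained in $U=f_\omega^{-1}(\operatorname{int}\Delta)$. The complement of $U$ is the subcomplex $X=f_\omega^{-1}(\partial\Delta)$.

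\begin{lemma}
\label{thom}
For every subcomplex $Q$ there are isomorphisms $H_j(U\cap Q)\cong H_{j+c}(Q,X\cap Q)$, natural in $Q$. For $j=0$, the augmentation corresponds to the map to $H_c(V,V\setminus0)$ induced by~$f_\omega$.
\end{lemma}

\begin{proof}
A full simplex is the join of its $k$ maximal monochromatic faces, and $f_\omega$ records the weights in this join. Varying the weights gives $U\cap Q\cong(Z\cap Q)\times\operatorname{int}\Delta$. Moving them radially gives a deformation retraction of $Q\setminus Z$ to $X\cap Q$. The lemma follows by excision and the K\"unneth formula.
\end{proof}

The random map $f_\omega$ is an instance of a more general object.

\begin{definition}
\label{field}
Let $\omega=(\omega_x)_{x\in\Z^d}$ be independent samples from a standard probability space $(\Omega,\mu)$, and let $V$ be a real vector space of dimension $c\ge1$. For an integer $r\ge1$, write $B_x=x+(-r,r)^d$. A \emph{field of range $r$} is a measurable assignment of a continuous map $f_\omega:\R^d\to V$ to each $\omega$, commuting with translations by $\Z^d$, such that $f_\omega(y)$ depends only on those $\omega_x$ with $y\in B_x$. Its zero set is denoted by $Z=Z(\omega)$.

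The field is \emph{symmetric} if, for some prime $\ell$, a group $G=(\Z/\ell)^a$ acts on $\Omega$ preserving~$\mu$, and acts linearly on $V$ fixing only the zero vector, so that $f_{g\omega}=gf_\omega$ for all $g\in G$.
\end{definition}

A field is also defined on $T^d_n$, by using periodic configurations $\omega$.

\begin{example}
\label{uniform}
A random $k$-coloring gives a field of range one with $c=k-1$. If $k=\ell^a$ and the coloring is uniform, then this field is symmetric. Indeed, identify the colors with the elements of $G=(\Z/\ell)^a$, which acts on itself by translation. A fixed vector in $\R^k$ is constant, so the only one in $V$ is zero.
\end{example}

\begin{example}
\label{gaussian}
Let $f$ be the convolution of a vector of independent white noises with a smooth compactly supported matrix kernel. This is a symmetric field of finite range. Here $\omega_x$ is the noise in $x+[0,1)^d$, and $G=\Z/2$ acts by a change of sign.
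\end{example}

\section{Families of Colorings}
\label{families}

Let $T=T^d_n$. We say that a subset of $T$ \emph{detects} a class $\xi\in H^*(T)$ if $\xi$ is nonzero on every open neighborhood of that subset. Throughout this section we fix classes $\xi_0,\dots,\xi_c,\xi'\in H^*(T)$ and an open set $D\subseteq T$ such that
\begin{equation}
\label{product}
\xi_0\smile\dots\smile\xi_c\smile\xi'\;\ne\;0,\qquad\quad \xi'|_D=0 .
\end{equation}
The choice $\xi'=1$ and $D=\varnothing$ is allowed.

The next lemma is a form of the covering argument of Lusternik and Schnirelmann. Arguments of this kind were used to find large fibers of maps by Gromov~\cite{Gromov} and Karasev~\cite{Karasev}.

\begin{lemma}
\label{fiber}
Let $(Y,Y_0)$ be a pair of compact polyhedra with $\dim Y=c$, and let $\cZ$ be a compact subset of $(Y\setminus Y_0)\times T$. Suppose that for some nonzero $e\in H^c(Y,Y_0)$, the class $e\times1$ lifts to $H^c(Y\times T,(Y\times T)\setminus\cZ)$. Then there is a fiber $\cZ_y\subseteq T$, with $y\in Y$, such that $\cZ_y\setminus D$ detects one of $\xi_0,\dots,\xi_c$.
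\end{lemma}

\begin{proof}
Otherwise, each $\cZ_y\setminus D$ has an open neighborhood $O_y$ on which all of $\xi_0,\dots,\xi_c$ vanish. By compactness, $O_y$ also contains $\cZ_{y'}\setminus D$ for all $y'$ near $y$. Triangulate $Y$ finely, and consider the open stars of the vertices in the barycentric subdivision. For each star $S$ we can choose one of these sets, denoted $O_S$, that contains $\cZ_{y'}\setminus D$ for all $y'\in S$.

For $0\le j\le c$, the stars of the barycenters of the $j$-simplices are pairwise disjoint. Hence $1\times\xi_j$ vanishes on the union $\mathcal O_j$ of the corresponding sets $S\times O_S$. The open sets
$$ (Y\times T)\setminus\cZ,\qquad \mathcal O_0,\;\dots,\;\mathcal O_c,\qquad Y\times D $$
cover $Y\times T$. The classes $e\times1$, $1\times\xi_0,\dots,1\times\xi_c$ and $1\times\xi'$ lift to cohomology relative to these sets, respectively. Their product $e\times(\xi_0\smile\dots\smile\xi_c\smile\xi')$ therefore vanishes in $H^*(Y\times T,Y_0\times T)$. This contradicts the K\"unneth formula.
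\end{proof}

Our families are parametrized by the ways to cut a necklace, as in Alon's work on necklace splitting~\cite{Alon}.

\begin{definition}
\label{splitting}
Partition the vertices of $T$ into an ordered sequence of $M$ sets, possibly empty, called \emph{beads}. A \emph{splitting} $s$ divides the sequence into $c+1$ consecutive intervals $J_0,\dots,J_c$, possibly empty. It determines a configuration $\omega^s$ in one of two ways.
\begin{enumerate}
\item[(a)] We are given a symmetric field and a configuration $\omega$ on $T$, and $\F=\F_\ell$. The splitting also includes elements $g_0,\dots,g_c\in G$. We set $\omega^s_x=g_j\omega_x$ if the bead of $x$ is in $J_j$.
\item[(b)] The field is that of a coloring with the colors $0,\dots,c$, and $\F$ is arbitrary. We set $\omega^s_x=j$ if the bead of $x$ is in $J_j$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{necklace}
In both cases there are a splitting $s$ and a union $W$ of at most $c$ beads, such that one of $\xi_0,\dots,\xi_c$ is detected by the set
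$$ \Bigl(Z(\omega^s)\;\cup\;\bigcup\nolimits_{x\in W}B_x\Bigr)\setminus D . $$
\end{proposition}

\begin{proof}
Represent the $b$th bead by the interval $[b-1,b]$, and consider real cut points $0=u_0\le u_1\le\dots\le u_{c+1}=M$. Let the beads choose indices independently, where the $b$th bead chooses $j$ with probability equal to the length of $[b-1,b]\cap[u_j,u_{j+1}]$. These choices determine a configuration by the rule of Definition~\ref{splitting}. Let $F:T\to V$ be the expectation of the corresponding map $f$. It is a finite sum that depends continuously on the cut points.

At most $c$ beads have a cut point in their interior. Let $W$ be their union, and let $s$ be the splitting obtained by rounding the cut points down. Then $F=f_{\omega^s}$ outside $\bigcup_{x\in W}B_x$. It remains to check that Lemma~\ref{fiber} applies to the zero sets of the maps~$F$.

In case (a), $F$ does not depend on $g_j$ when $u_j=u_{j+1}$. The family is thus an equivariant map $P\times T\to V$, where $P$ is the join of $c+1$ copies of $G$, and $G$ acts trivially on $T$. The action on $P$ is free. Let $Y=P/G$ and $Y_0=\varnothing$, and let $e$ be the mod $\ell$ Euler class of the vector bundle $(P\times V)/G$ over $Y$. Our family is a section of the pullback of this bundle to $Y\times T$, so $e\times1$ vanishes off its zero set $\cZ$, as in the parametrized Borsuk--Ulam theorem~\cite{Dold}.

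The class $e$ is nonzero, for the following standard reason. The representation $V$ is a sum of nontrivial real characters if $\ell=2$, and of nontrivial complex characters if $\ell$ is odd. Its Euler class in $H^*(BG;\F_\ell)$ is therefore a product of nonzero elements of a polynomial subalgebra. Since $P$ is $(c-1)$-connected, $H^c(BG;\F_\ell)$ injects into $H^c(Y;\F_\ell)$.

In case (b), regard the numbers $(u_{j+1}-u_j)/M$ as barycentric coordinates. Let $(Y,Y_0)=(\Delta,\partial\Delta)$, and let $e$ be a generator of $H^c(\Delta,\partial\Delta)$. If $u_j=u_{j+1}$ then the color $j$ is never used. Hence the family is a map of pairs $(Y\times T,Y_0\times T)\to(\Delta,\partial\Delta)$, which is linearly homotopic to the projection. So $e\times1$ is the pullback of $e$ by this map. It has the required lift because $e$ lifts to $H^c(\Delta,\Delta\setminus0)$.
\end{proof}

\section{Unbounded Components}
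\label{unbounded}

Given a field of range $r$, we \emph{mark} each vertex with probability $t$, independently of everything else. Let $D_t$ be the union of the open cubes $B_x$ over the marked vertices. We show that the zero set percolates even after these holes are removed.

\begin{theorem}
\label{fields}
Consider a symmetric field $\R^d\to V$ of range $r$, with $d\ge\dim V+2$, and let $\delta=(4r)^{-d-1}$. Then $Z\setminus D_\delta$, and hence $Z$, almost surely has an unbounded component.
\end{theorem}

\begin{theorem}
\label{colors}
Color the vertices of $\R^d$ independently with probabilities $(p_1,\dots,p_k)$.
\begin{enumerate}
\item[(a)] Let $q<d$ be a prime power. If $p_1,\dots,p_m\ge(1-4^{-d-1})/q$, then the $m$-color class almost surely has an unbounded component.
\item[(b)] If $2\le k<d$, then for a nonempty open set of probability vectors the all-color class almost surely has an unbounded component.
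\end{enumerate}
\end{theorem}

The holes supply a monotone parameter, which the model itself lacks. For $n>r$, let $\theta_n(t)$ be the probability that a component of $(Z\setminus D_t)\cap\Lambda_n$ meets both $\Lambda_r$ and $\partial\Lambda_n$. Set $\theta_n(t)=1$ for $0\le n\le r$.

Since $Z$ may be an arbitrary closed set, we recall two facts from general topology. First, a bounded component of a closed subset of $\R^d$ has arbitrarily small neighborhoods in that subset which are compact and relatively open. Second, if a compact connected set $C$ is not contained in a closed set $E$, then every component of $C\cap E$ meets the closure of $C\setminus E$. The second fact shows that $\theta_n(t)$ is nonincreasing in $n$. The first shows that $\theta_n(t)\to0$ if $Z\setminus D_t$ almost surely has no unbounded component.

\begin{lemma}
\label{sharp}
Consider any field of range $r$, and let $\delta=(4r)^{-d-1}$. If $\theta_n(\delta)\to0$, then $\theta_n(3\delta)\le e^{-\sqrt n}$ for all large $n$. If the hypothesis holds uniformly over a family of fields with the same $d$ and $r$, then so does the conclusion.
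\end{lemma}

\begin{proof}
We follow the method of Duminil-Copin, Raoufi and Tassion~\cite{DRT1}. It is based on the following inequality of O'Donnell, Saks, Schramm and Servedio~\cite{OSSS}; see~\cite{DRT2} for general product spaces. If an algorithm decides an event of probability $\theta$ by revealing some of finitely many independent variables, one at a time, then
\begin{equation}
\label{osss}
\theta(1-\theta)\;\le\;\sum\nolimits_x P(\text{the variable $x$ is revealed})\cdot\operatorname{Inf}_x .
\end{equation}
Here $\operatorname{Inf}_x$ is the probability that resampling the variable $x$ changes the outcome. We apply this to the event defining $\theta_n(t)$, for $n\ge2r$ and $\delta\le t\le3\delta$. The variable at $x$ consists of $\omega_x$ together with the mark of $x$.

If $x$ is marked, then $Z\setminus D_t$ does not depend on $\omega_x$, and it is contained in the set obtained from any other value of the variable at $x$. Therefore $\operatorname{Inf}_x$ is at most twice the probability that the event holds with $x$ unmarked and fails with $x$ marked. By Russo's formula,
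$$ \sum\nolimits_x\operatorname{Inf}_x\;\le\;-2\theta_n'(t) . $$

For $r\le j\le n$ consider the following algorithm. To \emph{examine} a closed unit cube is to reveal every $x$ such that $B_x$ meets it. First examine the unit cubes of $\Lambda_n$ that meet $\partial\Lambda_j$. Then, as long as possible, examine a new unit cube of $\Lambda_n$ that is joined to $\partial\Lambda_j$ by a connected subset of $Z\setminus D_t$ lying in the cubes already examined. By the second fact above, this finds all components of $(Z\setminus D_t)\cap\Lambda_n$ that meet $\partial\Lambda_j$, so it decides the event.

A vertex $x$ is revealed only if $x+\Lambda_r$ meets $\partial\Lambda_j$ or is joined to it in $Z\setminus D_t$. This has probability at most $\theta_{|\,\|x\|-j\,|}$. Write $S_n=\theta_0+\dots+\theta_{n-1}$. The average of this bound over $j$ is at most $8S_n/n$. Also $1-\theta_n\ge\delta^{(2r+1)^d}$, since all vertices of $\Lambda_r$ may be marked. Thus~\eqref{osss} gives
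\begin{equation}
\label{differential}
-\theta_n'\;\ge\;a\,n\,\theta_n/S_n ,
\end{equation}
where $a>0$ depends only on $d$ and $r$.

Divide~\eqref{differential} by $n$, sum, and use $\theta_n/S_n\ge\log(S_{n+1}/S_n)$. Integrating over $[\delta,2\delta]$ yields
$$ \sum_{j=2r}^{n}\frac{\theta_j(\delta)}{j}\;\ge\;a\delta\,\log\frac{S_{n+1}(2\delta)}{2r} . $$
The left side is $o(\log n)$, so $S_n(2\delta)=n^{o(1)}$. Now divide~\eqref{differential} by $\theta_n$ and integrate over $[2\delta,3\delta]$. This gives $\theta_n(3\delta)\le\exp(-n^{1-o(1)})$. All the estimates have the stated uniformity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fields}]
By ergodicity, an unbounded component exists with probability zero or one. Suppose that the probability is zero, so that Lemma~\ref{sharp} applies. We sample $\omega$ and $D=D_{3\delta}$ on a large torus $T=T^d_n$.

Each cube $B_x$ meets at most $(4r-1)^d$ others, and $3\delta(4r-1)^d<1$. By counting paths, all components of $D$ have diameter at most $\sqrt n$ with probability tending to one. In that case~\eqref{product} holds for the coordinate classes
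$$ \xi_0=dy_1,\;\;\dots,\;\;\xi_c=dy_{c+1},\qquad \xi'=dy_{c+2} . $$
This is where we use $d\ge c+2$.

Let every vertex be a bead of its own, and use Definition~\ref{splitting}(a). The number of splittings is polynomial in $n$. For each splitting $s$, the configuration $\omega^s$ has the same distribution as $\omega$, and is independent of the marks. Apply Lemma~\ref{sharp} at scale $\lfloor\sqrt n\rfloor$, and take a union bound over all vertices and all splittings. With probability tending to one, all components of all the sets $Z(\omega^s)\setminus D$ have diameter at most $2\sqrt n$.

Fix a sample with both properties, and let $s$ and $W$ be given by Proposition~\ref{necklace}. Add to $Z(\omega^s)\setminus D$ the closures of the cubes $B_x$ for $x\in W$. There are at most $c$ of them, so we obtain a compact set whose components have diameter $O(\sqrt n)$. By the first fact above, this set has a neighborhood that is a disjoint union of open sets of diameter $O(\sqrt n)$. All classes of positive degree vanish on this neighborhood, contradicting the proposition.
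\end{proof}

\begin{proof}[Proof of Theorem~\ref{colors}]
Let $\delta=4^{-d-1}$. In part (a), the hypothesis implies $m\le q$. Let $\omega'$ be a uniform $q$-coloring. By Example~\ref{uniform} and Theorem~\ref{fields}, the set $Z(\omega')\setminus D_\delta$ has an unbounded component. For $j\le m$, a vertex is unmarked and has color $j$ with probability $(1-\delta)/q\le p_j$. Hence we can sample $\omega$ so that all such vertices keep their colors. Every point of $Z(\omega')\setminus D_\delta$ is interior to a simplex that has all $q$ colors and no marked vertex. As in~\eqref{compare}, it lies in $U(\omega)$.

For part (b), we claim that $Z\setminus D_\delta$ has an unbounded component for some probability vector $p^*$. Otherwise $\theta_n(\delta)$ decreases to zero for every $p$. It is a polynomial in $p$, so the convergence is uniform by Dini's theorem, and Lemma~\ref{sharp} holds uniformly in $p$.

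On $T^d_n$, place each vertex independently in one of $M=n^{3d}$ beads, chosen uniformly. With probability tending to one, no bead contains two vertices. Use Definition~\ref{splitting}(b) with $c=k-1$. There are polynomially many splittings, and each one gives an independent coloring with probabilities $|J_j|/M$. We reach a contradiction exactly as in the proof of Theorem~\ref{fields}. This proves the claim.

All coordinates of $p^*$ are positive, as $Z$ is nonempty. The coupling of part (a) now applies to every $p$ with $p_j\ge(1-\delta)p_j^*$ for all $j$, and these form a neighborhood of $p^*$.
\end{proof}

\section{Filling Cycles}
\label{filling}

The cycles provided by Proposition~\ref{necklace} may leave the color class inside the cubes $B_x$. To obtain cycles of the color class itself, we reroute them through an additional dimension. This local construction plays the role of an enhancement in the sense of Aizenman and Grimmett~\cite{AG}.

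In this section we consider the all-color class of $k=c+1\ge2$ colors in the half-space $\mathbb H=\R^h\times[0,\infty)$. We write its points as $(y,t)$, and call $t$ the height.

\begin{proposition}
\label{fill}
Suppose that $i\ge1$ and $2i+c\le h+1$. For every $b$ there is an integer $\rho=\rho(b)\ge b$ with the following property. Let
$$ B=[0,b]^h\times\{0\},\qquad Q=[-\rho,\rho]^h\times[0,\rho] . $$
Given any coloring of $B$, the vertices of positive height in $Q$ can be colored so that every reduced $(i-1)$-cycle in $U\cap B$ bounds in $U\cap Q$, whatever the colors of the other vertices.
\end{proposition}

We first solve a smooth version of the problem, by ambient surgery below the middle dimension. For a smooth map $F:\mathbb H\to V$, let $\cM(F)$ be the set of zeros at which $dF$ is surjective.

\begin{lemma}
\label{surgery}
Suppose that $2i+c\le h+1$. Let $f_1:\R^h\to V$ be smooth with $0$ as a regular value, and let $\Sigma$ be a finite subcomplex of dimension at most $i-1$ in a smooth triangulation of $f_1^{-1}(0)$. Then there is a smooth map $F:\mathbb H\to V$, with $F(y,t)=f_1(y)$ for small $t$, such that $\Sigma\times\{0\}$ is null-homotopic in $\cM(F)$.
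\end{lemma}

\begin{proof}
Start with $F(y,t)=f_1(y)$. The manifold $\cM=\cM(F)$ has dimension $\nu=h+1-c\ge2i$, and contains $\Sigma\times[0,1]$. We extend this inclusion to a piecewise smooth map of a cone attached to $\Sigma\times\{1\}$, taking the cone to the part of $\cM$ of positive height. The apex is mapped anywhere in that part. The other cells are added in order of dimension. At each step we change $F$ on a compact set of positive height that misses the image constructed so far.

Consider a cell of dimension $j+1\le i$ whose boundary has been mapped. Since $2j<\nu$, the boundary map is homotopic in $\cM$ to a smoothly embedded sphere $S_0$, and this sphere has a nowhere zero normal vector field in $\cM$. Let $L$ be the union of the image so far and the trace of a piecewise smooth such homotopy. It has dimension at most~$i$. Pushing $S_0$ along the vector field gives an embedded annulus $A\subset\cM$ from $S_0$ to a sphere~$S$. Since $i+j<\nu$, we may assume that $S$ misses $L$.

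Since $2i<h+1$, general position gives a $(j+1)$-disk $E$ of positive height with $\partial E=S$, such that $A\cup E$ is a smoothly embedded disk and $E$ misses $L$. Let $A'$ be a small collar of $S$ in $A$. The normal bundle of the disk $A'\cup E$ is trivial of rank $h-j$, and over $A'$ the derivative $dF$ maps it onto $V$. The space of linear surjections $\R^{h-j}\to V$ is $(\nu-j-2)$-connected, and $\nu-j-2\ge j$. Hence this surjection extends over $E$. It defines a fiberwise linear map $F'$ on a tubular neighborhood of $A'\cup E$.

Let $\chi$ be a smooth cutoff function that equals one near $E$. Take its support to lie in this tubular neighborhood, to miss $L$, and to meet $A$ only in $A'$. Replace $F$ by $(1-\chi)F+\chi F'$. Along $A'$, the maps $F$ and $F'$ both vanish and have the same derivative. So the new manifold $\cM$ contains $L\cup A\cup E$, and the map extends over the cell.
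\end{proof}

A smooth map can only be imitated by a coloring on a much larger scale. The next lemma makes room for this. It magnifies a given coloring, using the additional direction.

\begin{lemma}
\label{magnify}
Let $\lambda\ge2$ be an integer, let $\tau=\lambda b$, and let $\Pi=[-\tau,b]^h\times[0,\tau]$. There is a simplicial map $\varphi:\Pi\to B$ with the following properties.
\begin{enumerate}
\item It is the identity on $B$.
\item On the copy $[-\tau,0]^h\times\{\tau\}$ of $\lambda B$, it takes the vertex corresponding to $v\in\lambda B$ to $\lfloor v/\lambda\rfloor$.
\item For every subcomplex $X_0\subseteq B$, it induces an isomorphism from $H_*(\Pi,\varphi^{-1}X_0)$ to $H_*(B,X_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For integers $z$ and $t$, let
$$ g(z,t)\;=\;\min\bigl\{\,b,\;\max\{\,0,\;z,\;\lfloor(z+t)/\lambda\rfloor\,\}\bigr\} . $$
This function is nondecreasing in both variables, and $g(z+1,t+1)\le g(z,t)+1$. Hence $\varphi(y,t)=(g(y_1,t),\dots,g(y_h,t))$ is simplicial. Properties (1) and (2) follow by substitution.

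Extend $g$ linearly to the triangles of $[-\tau,b]\times[0,\tau]$. The formula for $\varphi$ then holds on all of $\Pi$, because coordinate projections are simplicial. For each $t$, the function $g(\cdot,t)$ is continuous and nondecreasing, from $g(-\tau,t)=0$ to $g(b,t)=b$. So every fiber of $\varphi$ meets every height in a nonempty convex set. By the Vietoris--Begle theorem, a surjection of compact polyhedra with acyclic fibers is a homology isomorphism. Applying this to the height function shows that the fibers of $\varphi$ are acyclic. Applying it to $\varphi$, over $B$ and over $X_0$, gives~(3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fill}]
There are finitely many colorings of $B$, so we may fix one. Let $f:B\to\Delta$ be its simplicial map, and let $X_0=X\cap B$. By Lemma~\ref{thom}, the classes of reduced $(i-1)$-cycles in $U\cap B$ form a subspace $\cA\subseteq H_{i-1+c}(B,X_0)$. We need $\cA$ to vanish in $H_{i-1+c}(Q,X\cap Q)$.

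Choose a smooth $f_1:\R^h\to V$ with $0$ as a regular value, such that each coordinate of $f_1-f$ has absolute value less than $\tfrac1{2k}$ on $B$. If a color is missing from a simplex $\sigma$, then the corresponding coordinate of $f$ equals $-\tfrac1k$ on $\sigma$. Therefore the linear homotopy from $f$ to $f_1$ has no zeros on $X_0$, and
\begin{equation}
\label{largest}
\text{on every simplex $\sigma\subseteq B$, a largest coordinate of $f_1$ is a color of $\sigma$.}
\end{equation}

The Thom isomorphism identifies $H_{i-1+c}(\R^h,\{f_1\ne0\})$ with $H_{i-1}(f_1^{-1}(0))$. The image of $\cA$ in this group is finite dimensional and consists of reduced classes. It is thus carried by a finite subcomplex $\Sigma$ of dimension at most $i-1$. Let $F$ be given by Lemma~\ref{surgery}. The manifold $\cM(F)$ has boundary $f_1^{-1}(0)$, and is closed in the complement of the singular zeros of $F$. By its Thom isomorphism in that complement, $\cA$ vanishes in $H_{i-1+c}(\mathbb H,\{F\ne0\})$. Hence $\cA$ already vanishes in $H_{i-1+c}(Q_0,C)$, for some lattice box $Q_0\supseteq B$ in $\mathbb H$, and some compact set $C$ with $X_0\subseteq C\subseteq Q_0\cap\{F\ne0\}$.

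For a large integer $\lambda$, color each vertex $v$ of $\lambda Q_0$ by a largest coordinate of $F(v/\lambda)$. The coordinates of a nonzero vector in $V$ are not all equal. So every point of $C$ has a neighborhood in which some fixed coordinate of $F$ is never the largest. By compactness, if $\lambda$ is large then no full simplex meets $\lambda C$.

We now stack three colored pieces. At height $0$ is the given cube $B$. At heights $1$ to $\tau+1$ we place the box $\Pi$ of Lemma~\ref{magnify}, and give each vertex $v$ the color of $\varphi(v)$. From height $\tau+2$ on we place $\lambda Q_0$, so that its copy of $\lambda B$ lies directly over the one in~$\Pi$. Choose $\rho$ so that $Q$ contains all three pieces, and color the remaining vertices of positive height arbitrarily.

We follow a class $\alpha\in\cA$ up this stack, in $H_{i-1+c}(Q,X\cap Q)$. The prism $X_0\times[0,1]$ has no full simplex, so $\alpha$ equals its copy at the bottom of $\Pi$. The subcomplex $\varphi^{-1}X_0$ has no full simplex either. If $v$ is a vertex of $\lambda\sigma$ for a simplex $\sigma\subseteq B$, then $\lfloor v/\lambda\rfloor$ is a vertex of $\sigma$. Hence dilation followed by $\varphi$ maps each simplex of $B$ into itself, and is homotopic to the identity of the pair $(B,X_0)$. By Lemma~\ref{magnify}(3), $\alpha$ equals its dilated copy at the top of $\Pi$.

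By~\eqref{largest}, the prism over $\lambda\sigma$ between heights $\tau+1$ and $\tau+2$ uses only colors of $\sigma$. So $\alpha$ equals its dilated copy at the bottom of $\lambda Q_0$. That copy vanishes in $H_{i-1+c}(\lambda Q_0,\lambda C)$, and $\lambda C\subseteq X$.
\end{proof}

\section{Homological Percolation}
\label{homological}

We return to the $m$-color class $N$ in a random $k$-coloring $\omega$ of $T^d_n$. Recall that $A_i$ and $E_i$ are the events that the map $H_i(N;\F)\to H_i(T^d_n;\F)$ is nonzero and surjective, respectively.

\begin{theorem}
\label{torus}
Let $i\ge1$ and $q\ge2$ be integers, and suppose that $p_1,\dots,p_m\ge1/q$. Assume one of the following.
\begin{enumerate}
\item[(a)] The number $q$ is a power of a prime $\ell$, the field is $\F=\F_\ell$, and $K=q$.
\item[(b)] The field $\F$ is arbitrary, and $K=q+m-1$.
\end{enumerate}
If $d>Ki$, then for some $a>0$ and all large $n$,
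$$ P(A_i)\;\ge\;1-\exp\bigl(-a\,n^{d-Ki}\bigr) . $$
The same bound holds for $P(E_i)$, provided that the characteristic of $\F$ does not divide $Ki+1$, and that either $i=1$ or the characteristic is not two.
\end{theorem}

The condition on $Ki+1$ always holds in case (a), and also for $\F=\Q$. Note that $E_1$ over $\F_\ell$ implies $E_1$ over $\Q$, because $H_1(N;\F_\ell)=H_1(N;\Z)\otimes\F_\ell$.

\begin{example}
\label{fourtorus}
Consider the surface where three colors meet in $T^4_n$, which is discussed in~\cite[\S6.3]{EH}, and use rational coefficients. At $p=(\tfrac13,\tfrac13,\tfrac13)$ the theorem gives $P(E_1)\to1$. No higher degree can have a supercritical phase. Indeed, for every $p$ the surface lies in the class of a single color of probability at most $\tfrac13$. By~\cite[Theorem~4]{DKS}, a single color of probability less than $\tfrac12$ in $T^4_n$ has $P(A_2)\to0$. So this surface percolates homologically in degree one, rather than in degree two as was anticipated in~\cite{EH}.
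\end{example}

\subsection{A Single Slab}

Let $c=K-1$ and $h=Ki$. Then $h+1-c=K(i-1)+2\ge2i$, so Proposition~\ref{fill} applies to $K$ colors. We may assume that its function $\rho$ is increasing. The \emph{zone} of a cube $x+[0,b]^h$ is the larger cube $x+[-\rho(b),\rho(b)]^h$. Set
$$ b_1=4,\qquad b_{w+1}=3\rho(b_w),\qquad H=\rho(b_c) . $$
Below, $n$ is large compared with these constants. Cubes can be filled independently only if their zones are disjoint, which we arrange as follows.

\begin{lemma}
\label{cubes}
Let $S$ be a set of vertices of $T^h_n$, with at most $c$ points in every cube of side $b_{2c}$. Then $S$ can be partitioned into groups of at most $c$ points, and each group assigned a cube of side at most $b_c$, so that the zones of these cubes are disjoint, and the cube of each group contains $x+[-2,2]^h$ for every $x$ in that group.
\end{lemma}

\begin{proof}
Start with singletons and the cubes $x+[-2,2]^h$. A group of $w$ points will always have a cube of side $b_w$. If groups of sizes $w,w'\le c$ have intersecting zones, then their cubes fit in one cube of side $b_{w+w'}$, and we merge them. The new cube has side at most $b_{2c}$, so $w+w'\le c$ by the hypothesis. Repeat until the zones are disjoint.
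\end{proof}

Call a class $\xi\in H^i(T^h_n)$ \emph{admissible} if it has $K$ images under $S_{h+1}$ whose cup product is nonzero.

\begin{lemma}
\label{slab}
There is $a_0>0$ such that the following holds for all large $n$ and every admissible $\xi$. In a random coloring $\omega$ of the slab $T^h_n\times[0,H]$ with probabilities $p$, the set $U(\omega)$ contains an $i$-cycle on which $\xi$ is nonzero, with probability at least $a_0$.
\end{lemma}

\begin{proof}
Partition the vertices of $T^h_n$ into $\Gamma$ \emph{types}, so that distinct vertices of the same type are more than $2b_{2c}$ apart. A greedy choice does this with $\Gamma$ independent of $n$. Let $\beta=q^{-(2H+1)^{h+1}}$, and fix a multiple $L$ of $qK$ such that $c^2K/L\le\beta$. Give the vertices independent uniform labels in $\{0,\dots,L-1\}$. A vertex of type $\gamma\in\{1,\dots,\Gamma\}$ with label $l$ is placed in bead number $l\Gamma+\gamma$. There are $M=\Gamma L$ beads.

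We apply Proposition~\ref{necklace} on $T^h_n$, with $D=\varnothing$, and with $\xi_0,\dots,\xi_c$ the given images of~$\xi$. In case (a) we use Definition~\ref{splitting}(a), starting from a uniform $q$-coloring independent of the labels. In case (b) we use Definition~\ref{splitting}(b). The number of possible choices of the splitting $s$, the set of at most $c$ beads, and the class $\xi_j$ does not depend on $n$ or~$\xi$. Let $a_0$ be the reciprocal of this number. One deterministic choice satisfies the conclusion of the proposition with probability at least $a_0$, and we fix that choice.

In case (a), let $\omega'=\omega^s$. It is a uniform $q$-coloring, independent of $W$. In case (b), obtain $\omega'$ from $\omega^s$ by giving all vertices of $W$ the color of a longest interval of $s$. Rename the colors so that $1,\dots,m$ belong to the $m$ shortest of the other intervals. Since $K-m+1=q$, each of these has at most $M/q$ beads, and hence at most $L/q$ beads of each type. The longest interval has at least $L/K$ beads of each type. The recoloring does not change the zero set outside $\bigcup_{x\in W}B_x$.

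Now move $\omega'$ and $W$ by the symmetry that takes $\xi_j$ back to $\xi$. In both cases we obtain a random $K$-coloring $\omega'$ of $T^h_n$ and a random set $W$ with the following properties.
\begin{enumerate}
\item[(i)] The pairs $(\omega'_x,1_{x\in W})$ are independent. They satisfy $P(\omega'_x=j)\le1/q$ for $j\le m$, and $P(x\in W\mid\omega'_x)\le cK/L$.
\item[(ii)] The set $W$ lies in a deterministic set $S$, the image of at most $c$ types, which satisfies the hypothesis of Lemma~\ref{cubes}.
\item[(iii)] With probability at least $a_0$, the class $\xi$ is nonzero on $U'\cup\bigcup_{x\in W}(x+(-2,2)^h)$, where $U'$ is the open set corresponding to the all-color class of $\omega'$.
\end{enumerate}

We couple these with the coloring $\omega$ of the slab. By (i), we can sample $\omega$ at height zero from $\omega'$ and independent randomness, so that vertices with a color $j\le m$ in $\omega'$ keep that color. At positive heights, $\omega$ is sampled independently of both.

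Take the groups and cubes given by Lemma~\ref{cubes}. Above each cube $B$, Proposition~\ref{fill} prescribes a $K$-coloring of the positive heights of a box $Q$, depending on $\omega'|_B$. Say that $B$ is \emph{filled} if every vertex that is prescribed a color $j\le m$ has that color in $\omega$. The boxes are disjoint. So, given $\omega'$, the cubes are filled independently, each with probability at least $\beta$. Also, given $\omega'$, the groups meet $W$ independently, each with probability at most $c^2K/L\le\beta$. We may therefore couple $W$ with the colors at positive heights, conditionally on $\omega'$, so that the cube of every group that meets $W$ is filled.

On the event in (iii), there is an $i$-cycle $z$ with $\xi(z)\ne0$ in the union of $U'$ and the interiors of the filled cubes. After subdivision, $z=z_0+\sum_Bz_B$, where $z_0$ is a chain in $U'$ and each $z_B$ is a chain in a filled cube $B$. The cubes are disjoint, so $\partial z_B$ is a reduced cycle in $U'\cap B$. By Proposition~\ref{fill} and~\eqref{compare}, it bounds a chain $z'_B$ in $U(\omega)\cap Q$. Also $U'\subseteq U(\omega)$. Hence $z_0+\sum_Bz'_B$ is a cycle in $U(\omega)$. It is homologous to $z$ in the slab, because each $z_B-z'_B$ is a cycle in a box.
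\end{proof}

\subsection{Many Slabs}

The slab has bounded thickness, so the torus contains many independent copies of it.

\begin{proof}[Proof of Theorem~\ref{torus}]
Let $T'\subset T^d_n$ be a coordinate torus of dimension $h<d$. For large~$n$, there are at least $n^{d-h}/(2H+2)$ disjoint translates of a slab $T'\times[0,H]$ in~$T^d_n$. Their colorings are independent.

The class $dy_1\smile\dots\smile dy_i$ is admissible, by permuting $K$ blocks of $i$ coordinates. By Lemma~\ref{slab}, each slab contains a nontrivial $i$-cycle of $U(\omega)$ with probability at least $a_0$. This gives the bound for $A_i$.

Under the additional hypotheses, every nonzero $\xi\in H^i(T')$ is admissible. Indeed, $H^1(T')$ is the representation of $S_{h+1}$ on the vectors in $\F^{h+1}$ with sum zero, and $H^i(T')$ is its $i$th exterior power. The former is irreducible if the characteristic does not divide $h+1$. If moreover the characteristic is not two, then its exterior powers, the hook representations, are irreducible as well~\cite{Peel}. So the orbit of $\xi$ spans $H^i(T')$. The $K$-fold cup product is a nonzero multilinear form on this space, and is therefore nonzero on some $K$ elements of the orbit.

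Reveal the slabs one at a time, and keep track of the subspace of $H_i(T')$ spanned by the cycles of $U(\omega)$ found in them. If this subspace is proper, then some nonzero $\xi$ annihilates it. By Lemma~\ref{slab}, the next slab enlarges it with probability at least $a_0$. At most $\binom hi$ enlargements are needed. By Chernoff's bound, all of $H_i(T')$ is spanned except with probability $\exp(-\Omega(n^{d-h}))$. Finally, the subspaces $H_i(T')$ of the $\binom dh$ coordinate tori together span $H_i(T^d_n)$.
\end{proof}

\subsection{Discussion}

Our proofs spend one dimension beyond those needed for the cup product. In Section~\ref{unbounded} it is used to avoid the holes, and in this section to fill cycles. The case of curves requires a different idea, since any positive density of holes cuts a curve into bounded pieces. The question of Sheffield and Yadin, whether 3-color curves in $\R^3$ can be infinite, remains open.

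The theorems exhibit supercritical regions, and do not determine the whole phase diagram asked for in~\cite{EH}. We do not know whether the unbounded component is unique, or whether the uniform coloring percolates for $d=k+1$ when $k$ is not a prime power. The first such case is $k=6$, where Theorem~\ref{colors} gives some open set of parameters in $\R^7$, and the uniform distribution in $\R^8$. It would also be interesting to extend Theorem~\ref{fields} to fields of infinite range, such as a vector of independent Bargmann--Fock fields.

\end{document}
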